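\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Endpoint regularity for the eikonal equation]{Endpoint regularity for finite-entropy solutions of the eikonal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the Besov and Triebel--Lizorkin spaces of positive smoothness, with exponents $p,q\geq1$, that contain the finite-entropy solutions of the planar eikonal equation. We also prove that finite entropy production is equivalent to a weak-type form of $W^{1/3,3}$ regularity.
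\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a nonempty bounded open set. We consider vector fields $m\colon\Omega\to\R^2$ solving the eikonal equation
\begin{equation}\label{eq:m}\tag{M}
|m|=1\quad\text{a.e. in }\Omega,\qquad \nabla\cdot m=0\quad\text{in }\mathcal D'(\Omega).
\end{equation}
General weak solutions are very rough. Better behaved are the limits of sequences $\nabla^\perp u_\e$ with bounded Aviles--Giga energy
\[
\int_\Omega \e|\nabla^2u_\e|^2+\frac1\e(1-|\nabla u_\e|^2)^2\,dx .
\]
They are \emph{finite-entropy solutions}: the distributions $\nabla\cdot\Phi(m)$ that vanish for smooth solutions are measures \cite{JK,ADM,DKMO}. Our subject is the exact regularity implied by this property.

Jabin and Perthame \cite{JP1,JP2} obtained fractional differentiability of such limits from a kinetic formulation. Ghiraldin and Lamy \cite{GL} proved that finite entropy production, a kinetic formulation and local $B^{1/3}_{3,\infty}$ regularity are equivalent. The same regularity had been found for Burgers' equation by Golse and Perthame \cite{GP}. Recently Tan, Wang and Wu \cite{TWW} showed that the two entropies of Jin and Kohn suffice in this equivalence and that entropy productions are concentrated on the jump set. They also characterized the solutions in $B^{1/p}_{p,\infty}$ by the sizes of their jumps.

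These Besov estimates bound each length scale separately. For integrability exponent $p=3$ the scales cannot be summed, since a single jump contributes equally to all of them. For $p<3$ jumps are no obstruction. The examples of De Lellis and Westdickenberg \cite{DW} show that the order $1/3$ is optimal and, for Burgers' equation, exclude $B^{1/3}_{p,q}$ when $q<p<3$. To our knowledge the range $p\leq q<\infty$ has remained undecided, also for \eqref{eq:m}. We prove the following; the complete statement is Theorem~\ref{t:main}.

\begin{theorem*}
A solution $m$ of \eqref{eq:m} has locally finite entropy production if and only if
\[
\frac{|m(x)-m(y)|}{|x-y|^{1/3}}\in L^{3,\infty}\Big(U\times U,\ \frac{dx\,dy}{|x-y|^2}\Big)\qquad\text{for all }U\subset\subset\Omega .
\]
In this case $m\in B^{1/3}_{p,3,\loc}\cap F^{1/3}_{p,q,\loc}$ whenever $1\le p<3<q$. In general $m$ belongs neither to $F^{1/3}_{1,3,\loc}$ nor to any $B^{1/3}_{1,q,\loc}$ with $q<3$.
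\end{theorem*}

With $L^3$ in place of $L^{3,\infty}$ the displayed condition would be $W^{1/3,3}$ regularity, which rules out entropy production \cite{DI}. Weak norms of this kind were introduced by Brezis, Van Schaftingen and Yung \cite{BVY}, and their fractional versions are studied in \cite{DSSVY}. The estimates in the Theorem bound all scales together, and they do not follow from $B^{1/3}_{3,\infty}\cap L^\infty$ by embedding. Indeed the $C^{1/3}$ function $\sum_k2^{-k/3}\cos(2^kx_1)$ lies in no $B^{1/3}_{1,q,\loc}$ with $q<\infty$.

The weak-type estimate is proved in phase space. We compare the kinetic measure with all multiples of the area measure lifted to the graph of $m$. A cancellation lemma, analogous to Doob's upcrossing inequality, shows that the two are nearly proportional outside a summable family of anisotropic boxes. Exact proportionality turns the kinetic equation into Kolmogorov's equation, which a nonconstant indicator function cannot solve unless the constant of proportionality is zero. Blow-ups with proportional entropy measures go back to De Lellis and Otto \cite{DO}, and we obtain compactness as Vasseur does in \cite{V}.

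The endpoint $B^{1/3}_{p,3}$ needs a second argument. We show that a failure of monotonicity of $m$ along a segment traps the integral curves of an entropy flux in a narrow strip. Each curve is then counted at essentially one scale. Integral curves were brought to these problems by Marconi \cite{M} and are also used in \cite{TWW}. The comparison of the stream function with affine solutions is in the spirit of \cite{DOW,LO}.

Section~\ref{s:not} contains the definitions and the main Theorem, which is proved in Section~\ref{s:main}. In Section~\ref{s:cor} we deduce pointwise H\"older estimates and recover the cubic jump energy as a limit of the weak-type quantities.

\section{Notations and statement of the results}\label{s:not}

We identify $\R^2$ with $\mathbb C$ and write $\xi\wedge\eta=(i\xi)\cdot\eta$. On $\T=\R/2\pi\Z$ the distance is denoted by $|s-s'|$. A number is \emph{dyadic} if it is an integer power of $2$. We set
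\[
D^zm(x)=m(x+z)-m(x),\qquad \omega(x,r)=\fint_{B_r}|D^zm(x)|\,dz,
\]
\[
Q(x,z)=\frac{|D^zm(x)|}{|z|^{1/3}},\qquad d\nu=\frac{dx\,dz}{|z|^2}.
\]

\begin{definition}[see {\cite[Theorem 1.116]{T}}]
Let $0<\alpha<1$ and $1\leq p,q\leq\infty$. A bounded map $m$ belongs to $B^\alpha_{p,q,\loc}(\Omega)$, respectively to $F^\alpha_{p,q,\loc}(\Omega)$ with $p<\infty$, if for every ball $B\subset\subset\Omega$ and small $r_0>0$
\[
\Big\|\,\|r^{-\alpha}\omega\|_{L^p(B)}\Big\|_{L^q((0,r_0),\frac{dr}r)}<\infty,\qquad\text{respectively}\qquad
\Big\|\,\|r^{-\alpha}\omega\|_{L^q((0,r_0),\frac{dr}r)}\Big\|_{L^p(B)}<\infty .
\]
\end{definition}

\begin{definition}
An \emph{entropy} is a map $\Phi\in C^2(S^1,\R^2)$ with $e^{it}\cdot\frac d{dt}\Phi(e^{it})=0$ for all $t$. A solution of \eqref{eq:m} is a \emph{finite-entropy solution} if $\nabla\cdot\Phi(m)$ is a locally finite measure for every entropy $\Phi$.
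\end{definition}

We recall three facts from \cite[Section 3]{GL}. First, a finite-entropy solution satisfies
\begin{equation}\label{eq:kin}\tag{KIN}
e^{is}\cdot\nabla_x\chi=\partial_s\sigma,\qquad \chi(x,s)=\one_{e^{is}\cdot m(x)>0},
\end{equation}
for some locally finite measure $\sigma$ on $\Omega\times\T$. Second, if \eqref{eq:m} and \eqref{eq:kin} hold in $B_4$, then
\begin{equation}\label{eq:besov}
\int_{B_3}|D^zm|^3\,dx\lesssim E|z|\quad\text{for }|z|\leq\tfrac12,\qquad\text{where } E:=1+|\sigma|(B_4\times\T).
\end{equation}
Third, the commutator estimates proved there, which originate in \cite{DI}, give for every solution of \eqref{eq:m} and every open $U\subset\subset\Omega$
\begin{equation}\label{eq:comm}
|\nabla\cdot\Phi(m)|(U)\leq C_\Phi\liminf_{r\to0}\frac1{r^3}\int_U\int_{B_r}|D^zm(x)|^3\,dz\,dx .
\end{equation}

\begin{theorem}\label{t:main}
Let $\alpha>0$, $1\leq p,q\leq\infty$ and $\alpha_p=1/\max(p,3)$.
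\begin{itemize}
\item[(i)] A solution $m$ of \eqref{eq:m} is a finite-entropy solution if and only if, for all $U\subset\subset\Omega$,
\begin{equation}\label{eq:weak}\tag{W}
\sup_{\lambda>0}\ \lambda^3\iint_{\{(x,y)\in U\times U:\ |m(x)-m(y)|>\lambda|x-y|^{1/3}\}}\frac{dx\,dy}{|x-y|^2}<\infty .
\end{equation}
\item[(ii)] The space $B^\alpha_{p,q,\loc}(\Omega)$ contains all finite-entropy solutions if and only if
\[
\alpha<\alpha_p,\qquad\text{or}\quad \alpha=\alpha_p\text{ and }q=\infty,\qquad\text{or}\quad \alpha=\tfrac13\text{ and }p<3\leq q .
\]
\item[(iii)] For $p<\infty$, the space $F^\alpha_{p,q,\loc}(\Omega)$ contains all finite-entropy solutions if and only if
\[
\alpha<\alpha_p,\qquad\text{or}\quad \alpha=\tfrac13\text{ and }p<3<q .
\]
\end{itemize}
\end{theorem}

The estimates behind the Theorem are linear in $E$; see Propositions~\ref{p:weak}, \ref{p:TL} and~\ref{p:end}.

\section{Proof of the Main Theorem}\label{s:main}

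The regularity statements are local. After translating and dilating, we assume in Propositions~\ref{p:weak}, \ref{p:TL}, \ref{p:end} and in their lemmas that \eqref{eq:m} and \eqref{eq:kin} hold in $B_4$ with $E<\infty$. We choose a Borel map $\theta\colon B_4\to\T$ and a Lipschitz function $u$ such that
\[
im=e^{i\theta}=\nabla u,\qquad u(0)=0 .
\]
Then $\chi(x,\cdot)$ is the indicator function of the arc $(\theta(x)-\pi,\theta(x))$.

\subsection{Kinetic formulation implies the weak-type estimate}

\begin{proposition}\label{p:weak}
For every $\lambda>0$ we have $\nu\big(\{(x,z)\in B_1\times B_{1/2}:Q>\lambda\}\big)\lesssim E\lambda^{-3}$.
\end{proposition}

Throughout this subsection $a\leq1$ and $\tau\leq\frac14$ are dyadic numbers, which represent an angle and a length, and $\Lambda=a^2/\tau$. Around $X=(x,s)\in\R^2\times\T$ we use the chart
\[
\Theta_X(t,y,v)=\big(x+\tau(t+iay)e^{is},\ s+av\big),\qquad -\pi<av\leq\pi .
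\]
For $x\in B_2$ let $X(x)=(x,\theta(x))$ and $R(x)=\{x+\tau(t+iay)e^{i\theta(x)}:|t|,|y|\leq1\}$. We call $x$ \emph{$(a,\tau)$-good} if $|\theta-\theta(x)|\leq a/10$ on at least nine tenths of the rectangle $R(x)$. Let $b(a,\tau)$ be the area of the set of points of $B_2$ that are not good. At such a point $\int_{B_{2\tau}}|D^zm(x)|^3dz\gtrsim a^4\tau^2$, so \eqref{eq:besov} gives the rough bound
\begin{equation}\label{eq:rough}
\Lambda\, b(a,\tau)\lesssim Ea^{-2}.
\end{equation}
We shall prove that in fact the sum of $\Lambda\, b(a,\tau)$ over all pairs with a given $\Lambda$ is at most $CE$.

Let $n\geq4$ be an integer. Denote by $\mathcal F_n$ the set of nonnegative functions $\psi$ on $\R^3$ that vanish outside $[-n,n]^3$ and satisfy $\|\psi\|_{C^{1/2}}\leq1$. For $a,\tau\leq n^{-2}$ and a signed measure $\mu$, the quantity
\[
\mathcal C_{a,\tau}(\mu,X)=\min_{\pm}\ \sup_{\psi\in\mathcal F_n}\ \pm\int\psi\circ\Theta_X^{-1}\,d\mu
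\]
measures how far $\mu$ is from having one sign near $X$.

\begin{lemma}\label{l:cancel}
For every dyadic $\Lambda$ and every finite signed measure $\mu$ on $B_4\times\T$,
\[
\sum_{\substack{a^2/\tau=\Lambda\\ a,\tau\leq n^{-2}}}\frac1{a\tau^2}\int_{B_2}\mathcal C_{a,\tau}(\mu,X(x))\,dx\leq C_n\,\mu^+(B_4\times\T).
\]
\end{lemma}

\begin{proof}
For $X=(x,s)$ and $X'=(x',s')$ set
\[
d(X,X')=|s-s'|+(\Lambda|x-x'|)^{1/2}+\big(\Lambda|(x-x')\wedge e^{is}|+\Lambda|(x-x')\wedge e^{is'}|\big)^{1/3}.
\]
Since $|z\wedge(e^{is}-e^{is'})|\leq|z||s-s'|$, the triangle inequality holds up to an absolute constant. A $d$-ball of radius $r$ has volume $\lesssim r^6\Lambda^{-2}$, and the reverse inequality holds for $r\leq1$.

It suffices to sum over finitely many scales $a$. For each of them choose a maximal $a$-separated subset of $B_2\times\T$. Enumerate all the chosen points as $X_1,X_2,\dots$ so that their scales $a_j$ are nondecreasing. Let $U_j$ be the $d$-ball with center $X_j$ and radius $C_na_j$. We take $C_n$ so large that $U_j$ contains the box $\Theta_X([-n,n]^3)$ of scale $a_j$ whenever $d(X,X_j)\leq a_j$.

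Two properties will be used. By comparing volumes, $U_i$ meets at most $C_n$ balls $U_j$ of any given scale $a_j\geq a_i$. Moreover, if $U_i$ meets a box of scale $a_j\geq a_i$, then each of the coordinates $t,y,v$ of that box varies by at most $C_na_i/a_j$ on $U_i$, where $v$ is taken modulo $2\pi/a_j$. Hence $\psi\circ\Theta_X^{-1}$ has oscillation at most $C_n(a_i/a_j)^{1/2}$ on $U_i$ for every $\psi\in\mathcal F_n$.

We now cancel positive against negative mass, starting from the smallest scale. Let $\mu_0=\mu$. Given $\mu_{j-1}$, set $c_j=\min_\pm\mu_{j-1}^\pm(U_j)$. Let $\beta_j^\pm$ be the multiple of the restriction of $\mu_{j-1}^\pm$ to $U_j$ that has mass $c_j$, and put $\mu_j=\mu_{j-1}-\beta_j^++\beta_j^-$. Then $\sum_jc_j\leq\mu^+(B_4\times\T)$, the measure $\mu_j$ has one sign on $U_j$, and $\mu=\mu_j+\sum_{i\leq j}(\beta_i^+-\beta_i^-)$. Therefore, at the scale $a=a_j$,
\[
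\mathcal C_{a,\tau}(\mu,X)\leq C_n\sum_{i\leq j,\ U_i\cap U_j\neq\emptyset}c_i\,(a_i/a_j)^{1/2}\qquad\text{if }d(X,X_j)\leq a_j .
\]
The sum of the right-hand sides over $j$ is at most $C_n\sum_ic_i$. To conclude, note that the set $\{x:d(X(x),X_j)\leq a\}$ has area $\lesssim a^5\Lambda^{-2}=a\tau^2$.
\end{proof}

Consider the measures $\rho^0=dx\otimes\delta_{\theta(x)}$ and $\rho^1=dx\otimes\delta_{\theta(x)+\pi}$ on $B_4\times\T$, and the set $\mathcal K_n=\{\pm j^2/n^2:j=1,2,\dots\}$. We call $x\in B_2$ \emph{$(a,\tau)$-balanced} if
\[
\mathcal C_{a,\tau}\Big(\frac{\sigma}{\kappa\Lambda}-\rho^i,\,X(x)\Big)\leq\frac{a\tau^2}n\qquad\text{for all }\kappa\in\mathcal K_n\text{ and }i=0,1 .
\]
Let $b^*(a,\tau)$ be the area of the set of points that are not balanced. The positive part of $\frac\sigma{\kappa\Lambda}-\rho^i$ is at most $\frac{|\sigma|}{|\kappa|\Lambda}$, and $\sum_{\kappa\in\mathcal K_n}1/|\kappa|<\infty$. Thus Lemma~\ref{l:cancel} and Chebyshev's inequality give
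\begin{equation}\label{eq:bstar}
\Lambda\sum_{\substack{a^2/\tau=\Lambda\\ a,\tau\leq n^{-2}}}b^*(a,\tau)\leq C_n|\sigma|(B_4\times\T).
\end{equation}

\begin{lemma}\label{l:compact}
There is an absolute integer $n\geq4$ with the following property. If $a,\tau\leq n^{-2}$, then every $(a,\tau)$-balanced point that is $(a/2,\tau/64)$-good and $(8a,4\tau)$-good is $(a,\tau)$-good.
\end{lemma}

\begin{proof}
Otherwise, for each $n$ there is a counterexample, consisting of a solution, a point $x_n$ and scales $a_n,\tau_n$. In the chart $\Theta$ centered at $X(x_n)$ set
\[
\chi_n=\chi\circ\Theta,\qquad \sigma_n=\frac{\Theta^{-1}_\#\sigma}{a_n^3\tau_n},\qquad \rho_n^i=\frac{\Theta^{-1}_\#\rho^i}{a_n\tau_n^2}.
\]
We have $\rho_n^0=dt\,dy\otimes\delta_{w_n(t,y)}$, where $w_n=(\theta-\theta(x_n))/a_n\in(-\pi/a_n,\pi/a_n]$. In $(-n,n)^3$,
\begin{equation}\label{eq:resc}
\cos(a_nv)\,\partial_t\chi_n+\frac{\sin(a_nv)}{a_n}\,\partial_y\chi_n=\partial_v\sigma_n,\qquad \partial_v\chi_n=\rho_n^1-\rho_n^0 .
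\end{equation}
Being balanced means that for each $\kappa\in\mathcal K_n$ and each $i$ there is a sign such that
\begin{equation}\label{eq:sign}
\pm\int\psi\,d(\sigma_n-\kappa\rho_n^i)\leq\frac{|\kappa|}n\qquad\text{for all }\psi\in\mathcal F_n .
\end{equation}
The two goodness assumptions read
\begin{equation}\label{eq:good}
\begin{aligned}
|w_n|&\leq\tfrac1{20}&&\text{on nine tenths of }[-\tfrac1{64},\tfrac1{64}]\times[-\tfrac1{128},\tfrac1{128}],\\
|w_n|&\leq\tfrac45&&\text{on nine tenths of }[-4,4]\times[-32,32].
\end{aligned}
\end{equation}
We pass to subsequences without further mention. The measures $\rho_n^i$ converge weakly to measures $\rho_\infty^i$ whose $(t,y)$-marginals are bounded by Lebesgue measure, and $\rho_\infty^0\neq0$ by \eqref{eq:good}.

\emph{Step 1: proportionality.} Let $i$ be such that $\rho_\infty^i\neq0$. Fix $\psi_0$, belonging to $\mathcal F_n$ for large $n$, with $\int\psi_0\,d\rho_\infty^i>0$. Set
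\[
\kappa_n=\frac{\int\psi_0\,d\sigma_n}{\int\psi_0\,d\rho_n^i},\qquad \e_n=\frac{1+|\kappa_n|}{\sqrt n}.
\]
The gaps of $\mathcal K_n$ near a number $\kappa$ are $O((1+|\kappa|)/n)$. So for large $n$ there are $\kappa_n^\pm\in\mathcal K_n$ with $\e_n\leq\pm(\kappa_n^\pm-\kappa_n)\leq2\e_n$. Testing with $\psi_0$ shows that the sign in \eqref{eq:sign} must be $+$ for $\kappa_n^+$ and $-$ for $\kappa_n^-$. Combining the two inequalities, and splitting test functions into positive and negative parts, we find for every ball $O\subset\R^3$ and large $n$
\[
\Big|\int\psi\,d(\sigma_n-\kappa_n\rho_n^i)\Big|\leq C_O\,\e_n\|\psi\|_{C^{1/2}}\qquad\text{for all }\psi\in C^{1/2}_c(O).
\]
If $|\kappa_n|\to\infty$, dividing the first equation in \eqref{eq:resc} by $\kappa_n$ gives $\partial_v\rho_\infty^i=0$. This is impossible for a nonzero measure with locally finite $(t,y)$-marginal. Hence $\kappa_n\to\kappa^i\in\R$. The sequence $\sigma_n$ is bounded in the dual of $C_c^{1/2}(O)$ and converges to $\kappa^i\rho_\infty^i$ in the sense of distributions.

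\emph{Step 2: strong convergence.} We use the averaging lemma of Perthame and Souganidis \cite{PS} in the following local form. Let $1<p\leq2$ and let $f_n$ be bounded in $L^p_\loc(\R^3)$. Suppose that on every ball, for large $n$,
\[
(\partial_t+v\partial_y)f_n=\sum_{j=0}^2\partial_v^j\big(g_{n,j}+\nabla_{t,y}\cdot G_{n,j}\big)
\]
with $g_{n,j},G_{n,j}$ relatively compact in $L^p$. Then $\int f_n\varphi(v)\,dv$ is relatively compact in $L^p_\loc(\R^2)$ for each $\varphi\in C_c^\infty(\R)$.

This applies to $\chi_n$ with $p=7/6$. Indeed $W_0^{1,7}(O)$ embeds compactly in $C^{1/2}$, so $\sigma_n$ is relatively compact in $W^{-1,7/6}(O)$. Also, the coefficients in \eqref{eq:resc} depend only on $v$ and converge locally uniformly to $1$ and $v$.

Each $\chi_n(t,y,\cdot)$ is a monotone indicator function on $(-n,n)$. Thus for a.e. $(t,y)$ it converges in $L^1_\loc(\R)$ to a monotone indicator function $\chi_\infty(t,y,\cdot)$. Let $W$ be the set where this limit equals $\one_{v<w}$ for some real number $w=w(t,y)$. Then $w_n\to w$ a.e. on $W$ and $|w_n|\to\infty$ a.e. outside $W$. It follows that $\rho_\infty^0$ is carried by $W\times\R$, and likewise $\rho_\infty^1$ is carried by its complement.

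\emph{Step 3: the source term vanishes.} In the limit,
\[
(\partial_t+v\partial_y)\chi_\infty=\kappa^0\partial_v\rho_\infty^0 .
\]
If $\rho_\infty^1\neq0$, Step 1 gives $\kappa^0\rho_\infty^0=\kappa^1\rho_\infty^1$. These measures are mutually singular, so $\kappa^0=0$. If $\rho_\infty^1=0$, then $\rho_\infty^0=-\partial_v\chi_\infty$ and
\[
(\partial_t+v\partial_y+\kappa^0\partial_v^2)\chi_\infty=0 .
\]
For $\kappa^0\neq0$ this operator is hypoelliptic \cite{H}. The indicator function $\chi_\infty$ would be smooth, hence constant, contradicting $\rho_\infty^0\neq0$. So $\kappa^0=0$ in both cases, and $\chi_\infty(t,y,v)=\one_A(y-tv,v)$ for a measurable set $A\subset\R^2$.

\emph{Step 4: conclusion.} The function $\one_A$ is nonconstant and is monotone on almost every line. We claim that $A$ is a half-plane up to a null set. For a.e. $\vartheta\in(0,1)$ we have $(1-\vartheta)\xi+\vartheta\eta\in A$ for a.e. $(\xi,\eta)\in A\times A$. Hence, if $A',A''\subset A$ are bounded and have positive measure, the continuous nonzero function $\one_{(1-\vartheta)A'}*\one_{\vartheta A''}$ vanishes a.e. outside $A$. This shows that the essential support of $\one_A$ is convex, and that the largest open set essentially contained in $A$ is dense in it. The same holds for $\R^2\setminus A$. The two supports are thus convex sets with disjoint interiors that cover the plane, which proves the claim.

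There are two possibilities. In the first, $W=\R^2$ and $w$ is constant, with $|w|\leq\frac1{20}$ by \eqref{eq:good}. In the second, $W$ is one side of a line $\{t=t_0\}$ and $w=(y-y_0)/(t-t_0)$. For fixed $t$ the set $\{|w|\leq\frac45\}$ then has length at most $\frac85|t-t_0|$. The second line of \eqref{eq:good} forces $\frac85(|t_0|+4)\geq\frac9{10}\cdot64$, that is $|t_0|\geq32$. By the first line there is $(t_1,y_1)\in W$ in the small rectangle with $w_1=w(t_1,y_1)\in[-\frac1{20},\frac1{20}]$. Hence $[-1,1]^2\subset W$, and on this square
\[
|w-w_1|=\frac{|y-y_1-w_1(t-t_1)|}{|t-t_0|}\leq\frac{1.1}{31}<\frac1{20}.
\]
In both cases $|w|<\frac1{10}$ on $[-1,1]^2$. So $x_n$ is $(a_n,\tau_n)$-good for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:weak}]
Fix $n$ as in Lemma~\ref{l:compact}. For $a,\tau\leq n^{-2}$,
\begin{equation}\label{eq:rec}
b(a,\tau)\leq b(a/2,\tau/64)+b(8a,4\tau)+b^*(a,\tau).
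\end{equation}
Both new pairs have parameter $16\Lambda$. For a given $\Lambda$ there are boundedly many pairs with $a>n^{-2}$ or $\tau>n^{-2}$. They satisfy $\Lambda b\lesssim E$, by \eqref{eq:rough} in the first case and because $\Lambda\leq n^2$ in the second.

Let $S_{\delta}(\Lambda)$ be the sum of $\Lambda\,b(a,\tau)$ over the pairs with $a^2/\tau=\Lambda$ and $a\geq\delta$. By \eqref{eq:bstar} and \eqref{eq:rec},
\[
S_\delta(\Lambda)\leq\tfrac18S_{\delta/2}(16\Lambda)+CE .
\]
By \eqref{eq:rough}, the remainder after $j$ iterations is $\lesssim8^{-j}4^jE\delta^{-2}$. Letting $j\to\infty$ and then $\delta\to0$, we obtain
\begin{equation}\label{eq:S}
\Lambda\sum_{a^2/\tau=\Lambda}b(a,\tau)\lesssim E\qquad\text{for every dyadic }\Lambda .
\end{equation}

Now let $(x,z)\in B_1\times B_{1/2}$ satisfy $Q(x,z)>\lambda$, and put $\phi=|\theta(x+z)-\theta(x)|$. Necessarily $|z|<8\lambda^{-3}$. So by \eqref{eq:besov} the pairs with $\phi>\frac12$ have $\nu$-measure $\lesssim E\lambda^{-3}$. For the other pairs define dyadic numbers $a\leq1$ and $\tau$ by
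\[
a/4<\phi\leq a/2,\qquad a\tau/8<|z|\leq a\tau/4 .
\]
Then $a^2/\tau>\lambda^3$. If $\tau\geq\frac12$, then $\phi\leq8|z|$ and so $|z|>(\lambda/8)^{3/2}$. Such pairs have $\nu$-measure $\lesssim\log^+(8/\lambda)\lesssim\lambda^{-3}$.

If $\tau\leq\frac14$, the rectangle concentric with $R(x)$ and half its size lies in $R(x+z)$. It occupies a quarter of each of the two rectangles. If $x$ and $x+z$ were both $(a,\tau)$-good, it would contain a point where $\theta$ is within $a/10$ of both $\theta(x)$ and $\theta(x+z)$. This contradicts $\phi>a/4$. Hence the pairs associated with $(a,\tau)$ have $\nu$-measure $\lesssim b(a,\tau)$. We conclude by summing, using \eqref{eq:S} for each dyadic $\Lambda>\lambda^3$.
\end{proof}

\subsection{The weak-type estimate implies finite entropy and Triebel--Lizorkin regularity}

\begin{proposition}\label{p:conv}
A solution of \eqref{eq:m} that satisfies \eqref{eq:weak} for all $U\subset\subset\Omega$ is a finite-entropy solution.
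\end{proposition}

\begin{proof}
Fix an open $U\subset\subset\Omega$ and $k_0$ with $2^{-k_0}<\dist(U,\partial\Omega)$. For $k\geq k_0$ let $t_k$ be the integral of $Q^3d\nu$ over $x\in U$, $2^{-k-1}<|z|\leq2^{-k}$. The union of these sets over $k_0\leq k\leq N$ has $\nu$-measure $O(N)$, and on it $Q\lesssim2^{N/3}$. By \eqref{eq:weak} and the layer-cake formula,
\[
\sum_{k_0\leq k\leq N}t_k\leq O(N)+C\int_1^{C2^{N/3}}\frac{d\lambda}\lambda=O(N).
\]
For $r=2^{-k}$ the expression under the lower limit in \eqref{eq:comm} is at most $\sum_{j\geq0}8^{-j}t_{k+j}$. This sequence has bounded Ces\`aro means, so its lower limit is finite.
\end{proof}

\begin{proposition}\label{p:TL}
For $3<q\leq\infty$ let $g_q(x)=\|r^{-1/3}\omega(x,r)\|_{L^q((0,1/4),dr/r)}$. Then
\[
|\{x\in B_1:g_q(x)>\lambda\}|\leq C_qE\lambda^{-3}\qquad\text{for all }\lambda>0 .
\]
\end{proposition}

\begin{proof}
Let $f(x,r)=r^{-1/3}\omega(x,r)$. Using complex multiplication,
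\[
f(x,|z|)=\fint_{B_1}|\xi|^{1/3}Q(x,\xi z)\,d\xi .
\]
The maps $z\mapsto\xi z$ preserve $\nu$, and $L^{3,\infty}$ is normable. So by Proposition~\ref{p:weak} the set $\{f>\lambda\}\subset B_1\times(0,\frac12)$ has measure $\lesssim E\lambda^{-3}$ with respect to $dx\,dr/r$. Since $f(x,r')\geq f(x,r)/6$ for $r\leq r'\leq2r$, the case $q=\infty$ follows. For $3<q<\infty$,
\[
|\{g_q>\lambda\}|\leq|\{g_\infty>\lambda\}|+\lambda^{-q}\iint_{\{f\leq\lambda\}}f^q\,\frac{dx\,dr}r\leq C_qE\lambda^{-3}.\qedhere
\]
\end{proof}

\subsection{Kinetic formulation implies endpoint Besov regularity}

\begin{proposition}\label{p:end}
For $1\leq p<3$ we have $\displaystyle\int_0^{1/2}\|\omega(\cdot,r)\|^3_{L^p(B_1)}\frac{dr}{r^2}\leq C_pE$.
\end{proposition}

Fix a unit vector $\mathbf e$ and a positive multiple $K$ of $4$. In this subsection constants may depend on $p$ and $K$, and $0<h\leq h_0$ with $h_0=h_0(K)$ sufficiently small. The decimal exponents are chosen only to make certain inequalities strict.

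For $x\in B_2$ and $0\leq j\leq K$ let $x_j=x+jh\mathbf e/K$. Denote the slopes of $u$ by $\langle i,j\rangle=(u(x_j)-u(x_i))/|x_j-x_i|$. Their failure to be monotone is measured by
\[
N_h(x)=\max_{i<j<k<l}\ \dist\big(\langle j,k\rangle,\ \text{the interval with endpoints }\langle i,j\rangle\text{ and }\langle k,l\rangle\big).
\]
Slopes are averages of $\partial_{\mathbf e}u$, so for a.e. $x$
\begin{equation}\label{eq:Ntriv}
N_h(x)\lesssim\fint_0^h\fint_0^h|\partial_{\mathbf e}u(x+r\mathbf e)-\partial_{\mathbf e}u(x+r'\mathbf e)|\,dr\,dr' .
\end{equation}
In particular $\|N_h\|^3_{L^3(B_2)}\lesssim Eh$. We shall obtain an estimate that can be summed over the scales.

Cover $B_2$ by a grid of closed squares $P$ of side $\ell=h^{0.65}$, symmetric about the line $\R\mathbf e$. Let $e^{i\theta_P}$ be a unit vector closest to the mean of $\nabla u$ on the concentric square $5P$. We call $P$ \emph{regular} if
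\[
\fint_{5P}|\nabla u-e^{i\theta_P}|^{5.9}\leq h^{1.18}=(h^{0.2})^{5.9}.
\]
By \eqref{eq:besov}, the function $g(x)=\int_{B_{1/2}}|D^zm(x)|^3|z|^{-2.99}dz$ satisfies $\int_{B_3}g\lesssim E$. The Sobolev--Poincar\'e inequality for $W^{0.33,3}\subset L^{5.9}$ gives
\[
\Big(\fint_{5P}|\nabla u-e^{i\theta_P}|^{5.9}\Big)^{3/5.9}\lesssim\ell^{0.99}\fint_{5P}g .
\]
Hence the irregular squares have total area $\lesssim Eh^{0.04}$. For regular $P$ the set
\[
Z_P=\{x\in5P:|\nabla u-e^{i\theta_P}|>h^{0.002}\}
\]
has area at most $h^{1.168}|5P|$. For $c\in\T$ let $Z^c$ be the union of the sets $Z_P$ over the regular squares with $|c-\theta_P|\leq h^{0.197}$. Then
\begin{equation}\label{eq:Z}
\int_\T|Z^c|\,dc\lesssim h^{1.365}.
\end{equation}

For $c\in\T$ define
\[
H_c(x)=u(x)-e^{ic}\cdot x,\qquad G_c(x)=\int_c^{c+\pi/2}e^{is}\chi(x,s)\,ds .
\]
In the coordinates $t=x\cdot e^{ic}$, $y=x\cdot ie^{ic}$, the function $H_c$ is nonincreasing in $t$, and both components of $G_c$ are nonnegative. Moreover,
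\begin{equation}\label{eq:G}
G_c=\big(\sin(\theta-c),\,1-\cos(\theta-c)\big)\perp\nabla H_c\qquad\text{where }0<\theta-c\leq\pi/2 .
\end{equation}
Where $-\pi/2\leq\theta-c\leq0$ we have $G_c=0$. For the remaining values of $\theta$, the vector $G_c$ makes an angle at least $\pi/4$ with the $t$-axis.

If $\mathbf e\cdot ie^{ic}\geq h^{0.001}/2$, let $M_{c,h}$ be the set of points $x$ with the following two properties. First, $x\in3P$ for a regular square $P$ with $|c-\theta_P|\leq h^{0.197}$. Second, there are $r^\pm\in(0,h]$ such that
\begin{equation}\label{eq:barrier}
H_c(x+r^+\mathbf e)\leq H_c(x)-h^{1.34},\qquad H_c(x-r^-\mathbf e)\geq H_c(x)+h^{1.34}.
\end{equation}
For the other values of $c$ let $M_{c,h}=\emptyset$.

\begin{lemma}\label{l:trap}
We have $\displaystyle\int_0^{h_0}\int_\T\int_{M_{c,h}}G_c\cdot ie^{ic}\,dx\,dc\,\frac{dh}{h^2}\lesssim E$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(B_4;[0,1])$ equal $1$ on $B_3$. By \eqref{eq:kin}, the distribution $\nabla_x\cdot G_c$ on $B_4\times\T$ is the difference of two translates of $\sigma$. The map $c\mapsto G_c$ is continuous in $L^\infty$. Mollifying in $c$ and using Fatou's lemma therefore gives
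\[
\int_\T|\nabla\cdot(\zeta G_c)|(\R^2)\,dc\lesssim E .
\]
The field $\zeta G_c$ takes values in a quadrant, so it contains no cycle. For a.e. $c$, Smirnov's theorem on acyclic fields \cite{S,PaSt} provides a measure $\pi_c$ on simple oriented Lipschitz arcs, of total mass $\frac12|\nabla\cdot(\zeta G_c)|(\R^2)$, such that
\[
\int\varphi\,|\zeta G_c|\,dx=\int\int_\gamma\varphi\,d\mathcal H^1\,d\pi_c(\gamma)\qquad\text{for all Borel }\varphi\geq0 ,
\]
and such that almost every arc has unit tangent $G_c/|G_c|$. In particular $t$ and $y$ are nondecreasing along these arcs. The chain rule for $H_c$ holds along almost every arc, because a Lebesgue null set has zero length on almost every arc. The inner integral in the statement equals $\int\int_{\gamma\cap M_{c,h}}dy\,d\pi_c$.

Let $x\in\gamma\cap M_{c,h}$, and let $\gamma_x$ be the subarc on which $|y-y(x)|\leq h$. We claim that one of the following holds:
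\[
\text{(a) }\gamma_x=\gamma;\qquad\text{(b) }\mathcal H^1(\gamma_x)\geq\ell;\qquad\text{(c) }\mathcal H^1(\gamma_x\cap Z^c)\geq h^{1.35}.
\]
Suppose that all three fail. Then $\gamma_x\subset5P$, where $P$ is the square in the definition of $M_{c,h}$. On $\gamma_x\setminus Z^c$, formula \eqref{eq:G} gives $dH_c=0$ and $dy\leq2h^{0.002}dt$. Hence $|H_c-H_c(x)|\leq2h^{1.35}$ on $\gamma_x$. Since (a) fails, $\gamma$ leaves the strip, say in the forward direction. So $\gamma_x$ contains a point $x'$ with $y(x')=y(x+r^+\mathbf e)$, and
\[
\tfrac12r^+h^{0.001}\leq y(x')-y(x)\leq h^{1.35}+2h^{0.002}\big(t(x')-t(x)\big).
\]
By \eqref{eq:barrier} we have $r^+\geq h^{1.34}/2$. For small $h$ it follows that $t(x')-t(x)\geq r^+$, and thus $t(x')\geq t(x+r^+\mathbf e)$. Monotonicity in $t$ now gives $H_c(x')\leq H_c(x)-h^{1.34}$, a contradiction. The backward direction is treated in the same way with $r^-$.

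In case (a) the total increment $L$ of $y$ along $\gamma$ is at most $2h$. Since $\int_{L/2}^\infty L\,dh/h^2=2$, these points contribute at most $2\int_\T\|\pi_c\|\,dc\lesssim E$.

For cases (b) and (c), divide the $y$-axis into intervals of length $h$. Select one point $x\in\gamma$ of the given type over each interval that has one. The corresponding subarcs $\gamma_x$ have bounded overlap. So the points of type (c) contribute at most $Ch\cdot h^{-1.35}\mathcal H^1(\gamma\cap Z^c)$ to $\int_\gamma dy$. After integration with respect to $d\pi_c\,dc$, this is $\lesssim h^{1.015}$ by \eqref{eq:Z}.

In case (b), a part of $\gamma_x$ of length at least $\ell/2$ has $dy\leq(4h/\ell)\,d\mathcal H^1$. This part lies in $Y^c=\{0<\theta-c\leq Ch/\ell\}$. The contribution after integration is thus at most
\[
\frac{Ch}\ell\int_\T\int_{Y^c}|G_c|\,dx\,dc\lesssim\frac{h^3}{\ell^3}=h^{1.05}.
\]
Both errors are integrable against $dh/h^2$.
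\end{proof}

\begin{lemma}\label{l:N}
We have $\displaystyle\int_0^{h_0}\|N_h\|^3_{L^p(B_2)}\frac{dh}{h^2}\lesssim E\log(2E)$.
\end{lemma}

\begin{proof}
For $x\in B_2$ let $P$ be the square containing it. We first discard three sets of points.

The first consists of the points for which $P$ is irregular or
\begin{equation}\label{eq:segment}
\fint_0^h|\nabla u(x+r\mathbf e)-e^{i\theta_P}|^{5.9}\,dr\leq h^{1.175}
\end{equation}
fails. It has area $\lesssim Eh^{0.005}$. By H\"older's inequality and the $L^3$ bound on $N_h$, its contribution is at most
\[
CE\int_0^1\min(1,Eh^{0.005})^{3/p-1}\frac{dh}h\lesssim E\log(2E).
\]
For the other points, \eqref{eq:segment} shows that the segment $[x_0,x_K]$ meets $Z_P$ in a length at most $h^2$, and that all the slopes $\langle i,j\rangle$ are within $Ch^{0.199}$ of $e^{i\theta_P}\cdot\mathbf e$.

Among these points we discard those with $|\mathbf e\wedge e^{i\theta_P}|\leq h^{0.001}$. For such a square, any two values $\xi,\xi'$ of $\nabla u$ on $5P\setminus Z_P$ satisfy $|(\xi-\xi')\cdot\mathbf e|\lesssim h^{0.001}|\xi-\xi'|$. By \eqref{eq:Ntriv} and \eqref{eq:besov}, the integral of $N_h^3$ over this second set is $\lesssim Eh^{1.003}$. Third, we discard the points with $N_h\leq h^{0.338}$. These two sets contribute $\lesssim E$.

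For a remaining point put $\eta=N_h(x)$. The symmetries $u\mapsto-u$ and reflection about $\R\mathbf e$ preserve the hypotheses and $E$. So it suffices to treat the points for which
\[
\mathbf e\cdot ie^{i\theta_P}>h^{0.001},\qquad \langle j,k\rangle=\max\big(\langle i,j\rangle,\langle k,l\rangle\big)+\eta\quad\text{for some }i<j<k<l .
\]
On $\{|c-\theta_P|\leq h^{0.197}\}$ the function $c\mapsto e^{ic}\cdot\mathbf e$ has derivative between $h^{0.001}/2$ and $1$. Since $\eta\lesssim h^{0.199}$, this interval contains a set of values $c$, of measure at least $\eta/(4K)$, for which
\[
\frac\eta{4K}\leq\langle j,k\rangle-e^{ic}\cdot\mathbf e\leq\frac\eta{2K}.
\]
For such $c$ the number $\Delta=H_c(x_k)-H_c(x_j)$ lies between $\eta h/(4K^2)$ and $\eta h/(2K)$. Both $H_c(x_i)-H_c(x_j)$ and $H_c(x_k)-H_c(x_l)$ are at least $\eta h/(2K)$. Hence
\[
H_c(x_l)\leq H_c(x_j)<H_c(x_k)\leq H_c(x_i).
\]
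Consider the points of $[x_j,x_k]$ where $H_c$ lies in the middle third of $[H_c(x_j),H_c(x_k)]$. They belong to $M_{c,h}$, because $\Delta/3\geq h^{1.34}$. The integral of $(\partial_{\mathbf e}H_c)^+$ over them is at least $\Delta/3$, and at least $\Delta/6$ after removing $Z_P$. Outside $Z_P$, the inequality $\partial_{\mathbf e}H_c>0$ forces $0<\theta-c<\pi/2$, and then
\[
G_c\cdot ie^{ic}=\tfrac12|\nabla H_c|^2\geq\tfrac12(\partial_{\mathbf e}H_c)^2 .
\]
The Cauchy--Schwarz inequality and integration in $c$ yield
\[
N_h(x)^3\lesssim\int_\T\fint_0^h\big(\one_{M_{c,h}}G_c\cdot ie^{ic}\big)(x+r\mathbf e)\,dr\,dc .
\]
We integrate in $x$ and $h$ and apply Lemma~\ref{l:trap}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:end}]
Write $\delta_hu(x)=u(x+h\mathbf e)+u(x-h\mathbf e)-2u(x)$, and let $d_j=\delta_{h/K}u(x_j)$ for $0<j<K$. We claim that either all $d_j\leq hN_h(x)$ or all $d_j\geq-hN_h(x)$.

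If not, after changing the sign of $u$ if necessary, there are $i<l$ with $d_i>hN_h$ and $d_l<-hN_h$. Let $c$ be the larger of $\langle i-1,i\rangle$ and $\langle l,l+1\rangle$. Some elementary interval between $x_i$ and $x_l$ has slope greater than $c+KN_h$. Extend it to a maximal interval $[x_j,x_k]$ on which all elementary slopes exceed $c$. Then $\langle j,k\rangle>c+N_h$, while $\langle j-1,j\rangle$ and $\langle k,k+1\rangle$ are at most $c$. This contradicts the definition of $N_h$.

Since $\delta_{h/2}u(x_{K/2})=\sum_j\min(j,K-j)\,d_j$, the claim implies
\[
\Big(\sum_{K/4\leq j\leq3K/4}|d_j|^p\Big)^{1/p}\leq\sum_{K/4\leq j\leq3K/4}|d_j|\leq\frac4K|\delta_{h/2}u(x_{K/2})|+C_KhN_h(x).
\]
Take the $L^p$ norm over the points $x$ with $x_{K/2}\in B_{3/2+2h}$. For $A(h)=h^{-4/3}\|\delta_hu\|_{L^p(B_{3/2+4h})}$ we get
\[
A(h/K)\leq4K^{\frac13-\frac1p}A(h/2)+C_Kh^{-1/3}\|N_h\|_{L^p(B_2)}.
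\]
Because $p<3$, we can fix $K$ so that the first coefficient is at most $\frac12$. Take the norm in $L^3((\e,h_0),dh/h)$ and absorb the first term, using $A(h)\lesssim h^{-1/3}$ for finiteness and for $h\geq h_0/K$. Letting $\e\to0$, Lemma~\ref{l:N} gives $\int_0^{h_0}A^3\,dh/h\lesssim E\log(2E)$, uniformly in $\mathbf e$.

For a cutoff $\zeta\in C_c^\infty(B_{3/2})$ equal to $1$ on $B_{5/4}$ we have $\delta_h(\zeta u)=\zeta\delta_hu+O(h^2)$. By the characterization of Besov spaces by second differences \cite{T}, we have bounded $\zeta u$ in $B^{4/3}_{p,3}$, and hence its gradient in $B^{1/3}_{p,3}$. This proves the Proposition with $E\log(2E)$ in place of $E$.

To remove the logarithm, let $\varrho=1/(2E)$. Cover $B_1$ by about $\varrho^{-2}$ balls $B_\varrho(z_i)$, with $z_i\in B_1$, such that the balls $B_{4\varrho}(z_i)$ have bounded overlap. For the rescaled solution $m(z_i+\varrho\,\cdot)$ the constant $E$ becomes
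\[
E_i=1+\varrho^{-1}|\sigma|(B_{4\varrho}(z_i)\times\T).
\]
Writing $\operatorname{av}$ for the average over $i$, we have $\operatorname{av}E_i\lesssim1$. Set $L_i=\log(2E_i)$ and $f_i(r)=(\fint_{B_\varrho(z_i)}\omega(x,r)^p\,dx)^{1/p}$. The estimate just proved reads $\int_0^{\varrho/2}f_i^3\,dr/r^2\lesssim E_iL_i/\varrho$. By H\"older's inequality,
\[
\|\omega(\cdot,r)\|_{L^p(B_1)}^3\lesssim(\operatorname{av}f_i^p)^{3/p}\leq\operatorname{av}\frac{f_i^3}{L_i}\cdot\big(\operatorname{av}L_i^{\frac p{3-p}}\big)^{\frac{3-p}p}\lesssim\operatorname{av}\frac{f_i^3}{L_i}.
\]
So the radii $r<\varrho/2$ contribute $\lesssim1/\varrho\lesssim E$. The same is true of the larger radii, since $\omega\leq2$.
\end{proof}

\subsection{Optimality of the exponents}

Like the examples of \cite{DW}, the following one consists of many small jumps. To reach the third index $3$ we superpose all the scales in the same region.

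\begin{proposition}\label{p:ex}
There is a finite-entropy solution in $\Omega$ that belongs neither to $F^{1/3}_{1,3,\loc}(\Omega)$ nor to $B^{1/3}_{1,q,\loc}(\Omega)$ for any $q<3$.
\end{proposition}

\begin{proof}
Fix a closed disc $D\supset\Omega$ and a ball $B\subset\subset\Omega$. Call $u$ \emph{polyhedral} if near $D$ it is obtained, by taking maxima and minima, from finitely many distinct affine functions $l_j(x)=\xi_j\cdot x+c_j$ with $|\xi_j|=1$. Let $\mathcal J(u)$ be the integral of $|\nabla u^+-\nabla u^-|^3$ over the part of the jump set in $D$. By \eqref{eq:comm}, the field $m=-i\nabla u$ satisfies $|\nabla\cdot\Phi(m)|(\Omega)\lesssim C_\Phi\mathcal J(u)$.

\emph{Step 1: adding one scale.} Fix $\e\in(0,\frac12)$. For small $h$ let $a=(\e h)^{1/3}$ and
\[
l_j^h(x)=(\cos a)\,\xi_j\cdot x+c_j+(\sin a)\dist\big((i\xi_j)\cdot x,\,2h\Z\big).
\]
This function is polyhedral, and its gradient alternates between $e^{\pm ia}\xi_j$ on strips of width $h$. Define $u^h$ by substituting $l_j^h$ for $l_j$ in the expression of $u$. Let $\mathcal L$ be the union of the lines $\{l_j=l_k\}$. On a compact set disjoint from $\mathcal L$, and for small $h$, we have $u^h=l_j^h$ wherever $u=l_j$. So $\nabla u^h\to\nabla u$ in $L^1(D)$ as $h\to0$. We claim that
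\begin{equation}\label{eq:J}
\limsup_{h\to0}\mathcal J(u^h)\leq\mathcal J(u)+8\e|D| .
\end{equation}

Off the curves $\{l_j^h=l_k^h\}$, the jumps have size $2\sin a$ and lie on edges of strips. They contribute at most $8\e|D|+o(1)$. Indeed only one family of strips is present near each point outside $\mathcal L$, and a neighborhood of $\mathcal L$ contributes at most a multiple of its area.

For small $h$, each curve $\{l_j^h=l_k^h\}$ that meets $D$ is a Lipschitz graph with constant $O(a)$ converging to the line $\{l_j=l_k\}$. Small discs around the crossing points of the lines therefore contribute arbitrarily little. At any other point of $\mathcal L$, at most two of the $l_j$ agree with $u$, because an affine function on a line has at most two affine extensions with unit gradient. Near such a point $u$ is one of $l_j$, $l_k$, $\max(l_j,l_k)$, $\min(l_j,l_k)$, and $u^h$ is the same combination of $l_j^h,l_k^h$. The lengths and sizes of these jumps converge, which proves \eqref{eq:J}.

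Where $u=l_j$, let $d(x)$ be the distance to the edges of the strips of $l_j^h$, and put $Y=\min(1,\e h/d)$. As $h\to0$, the function $Y$ converges weakly in $L^2(B)$ to the constant
\[
\bar Y=2\int_0^{1/2}\min(1,\e/t)\,dt\geq\e\log(1/\e),
\]
and $\limsup\fint_BY^2\leq4\e$. Outside a subset of $B$ whose area tends to zero, the oscillation of $\nabla u^h$ satisfies
\begin{equation}\label{eq:low}
\omega(x,r)\gtrsim a\qquad\text{for }\max(2d(x),\e h)\leq r\leq2h .
\end{equation}

\emph{Step 2: iteration.} Start from $u_2(x)=x_1$. For $k\geq3$ let $u_k=(u_{k-1})^{h_k}$, with $\e_k=1/(k\log^2k)$, and let $a_k,Y_k,\bar Y_k$ be the corresponding objects. By Step 1 we can choose $h_k$ successively so small that the following hold:
\begin{itemize}
\item $2h_{k+1}<\e_kh_k$, and $\mathcal J(u_k)$ is bounded;
\item $\nabla u_k$ converges in $L^1(D)$ so fast that \eqref{eq:low}, at step $k$, holds for the limit outside a subset of $B$ of area $2^{-k}|B|$;
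\item $\fint_B\big|\sum_{j\leq k}(Y_j-\bar Y_j)\big|^2\leq5\sum_{j\leq k}\e_j$ for all $k$.
\end{itemize}
For the last property, note that $Y_k-\bar Y_k$ is asymptotically orthogonal to the earlier terms as $h_k\to0$.

By lower semicontinuity of the total variation, $m=\lim(-i\nabla u_k)$ is a finite-entropy solution. For $h_k\leq r\leq2h_k$ we have $r^{-1/3}\|\omega(\cdot,r)\|_{L^1(B)}\gtrsim\e_k^{1/3}$. Since $\sum\e_k^{q/3}=\infty$ for $q<3$, we get $m\notin B^{1/3}_{1,q,\loc}$.

Finally $\sum\e_k<\infty$ and $\sum\bar Y_k=\infty$, so the third property gives $\sum Y_k=\infty$ a.e. in $B$. By \eqref{eq:low} and the Borel--Cantelli lemma, for a.e. $x\in B$ and all large $k$,
\[
\int_{\e_kh_k}^{2h_k}\omega(x,r)^3\frac{dr}{r^2}\gtrsim Y_k(x).
\]
These intervals are disjoint. Hence $\int_0^{r_0}\omega^3dr/r^2=\infty$ a.e. in $B$, and $m\notin F^{1/3}_{1,3,\loc}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
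Part (i) follows from Proposition~\ref{p:weak}, by a finite covering, and from Proposition~\ref{p:conv}.

We turn to sufficiency in (ii) and (iii). Estimate \eqref{eq:besov} and $|m|=1$ give $m\in B^{\alpha_p}_{p,\infty,\loc}$, and therefore all the cases with $\alpha<\alpha_p$. The remaining cases follow from Propositions~\ref{p:end} and~\ref{p:TL}, since $L^{3,\infty}(B_1)\subset L^p(B_1)$ for $p<3$.

For necessity, consider first a solution with a single straight jump. It satisfies $\omega(x,r)\gtrsim1$ when $r$ exceeds twice the distance from $x$ to the jump. This excludes $\alpha>1/p$. For $\alpha=1/p$ it excludes $B^\alpha_{p,q}$ with $q<\infty$ and every $F^\alpha_{p,q}$. Proposition~\ref{p:ex} excludes $\alpha>1/3$. For $\alpha=1/3$ it excludes $B^\alpha_{p,q}$ with $q<3$ and $F^\alpha_{p,q}$ with $q\leq3$.
\end{proof}

\section{Corollaries and further comments}\label{s:cor}

\subsection{Pointwise H\"older regularity}
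We have $|m(x)-m(y)|\leq\omega(x,r)+4\omega(y,2r)$ for $r=|x-y|$. In the setting of Proposition~\ref{p:TL} there is therefore a function $g$ with
\begin{equation}\label{eq:haj}
|m(x)-m(y)|\leq|x-y|^{1/3}\big(g(x)+g(y)\big)\quad\text{for }x,y\in B_1,\qquad \|g\|_{L^{3,\infty}(B_1)}^3\lesssim E .
\end{equation}
Thus $m$ is $\frac13$-H\"older with constant $\lambda$ outside a set of area $CE\lambda^{-3}$. A single jump shows that this decay is optimal. Since $g_4<\infty$ a.e., we also have $\omega(x,r)=o(r^{1/3})$ at almost every point. Earlier pointwise results, obtained from the local decay of the entropy production, are in \cite{LO} for Burgers' equation and in \cite{LM} for \eqref{eq:m}.

\subsection{The jump energy as a limit of the weak-type quantities}
Let $m$ be a finite-entropy solution with jump set $J$, normal $\mathbf n$ and jump size $[m]=|m^+-m^-|$. Here, and only here, we use \cite[Theorems A and B]{TWW}. They state that $J$ is countably rectifiable, that every entropy production is absolutely continuous with respect to the restriction of $\mathcal H^1$ to $J$, and that for $\psi\in C_c(\Omega\times[0,2])$ and $|\mathbf e|=1$
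\begin{equation}\label{eq:TWW}
\lim_{r\to0}\frac1r\int\psi(x,|D^{r\mathbf e}m|)\,|D^{r\mathbf e}m|^3dx=\int_J\psi(x,[m])\,[m]^3\,|\mathbf e\cdot\mathbf n|\,d\mathcal H^1 .
\end{equation}

\begin{proposition}\label{p:limit}
For every finite-entropy solution and every $\zeta\in C_c(\Omega)$,
\[
\lim_{\lambda\to\infty}\lambda^3\iint_{\{|m(x)-m(y)|>\lambda|x-y|^{1/3}\}}\zeta(x)\frac{dx\,dy}{|x-y|^2}=4\int_J\zeta\,[m]^3\,d\mathcal H^1 .
\]
\end{proposition}

\begin{proof}
By localization we may work in the setting of Proposition~\ref{p:weak}, with $0\leq\zeta\in C_c(B_1)$. Let $\varphi\colon[0,2]\to[0,1]$ be continuous and vanish near $0$. Insert the factor $\varphi(|m(x)-m(y)|)$ on the left, and write $y=x+r\mathbf e$ with $r=\varrho\lambda^{-3}$. The expression becomes
\[
\int_{S^1}\int_0^8\Big(\frac1r\int\zeta\,\varphi(|D^{r\mathbf e}m|)\,\one_{|D^{r\mathbf e}m|^3>\varrho}\,dx\Big)d\varrho\,d\mathbf e .
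\]
The bracket is bounded by \eqref{eq:besov}, and \eqref{eq:TWW} gives its limit for all but countably many $\varrho$. Since $\int_{S^1}|\mathbf e\cdot\mathbf n|\,d\mathbf e=4$, the expression tends to $4\int_J\zeta\,\varphi([m])\,[m]^3d\mathcal H^1$.

It remains to show that small increments are negligible, uniformly in $\lambda\geq8$. For dyadic $\delta$ let
\[
T(\delta)=\sup_{\Lambda\geq1}\ \Lambda\sum_{a^2/\tau=\Lambda,\ a\leq\delta}b(a,\tau).
\]
This is nondecreasing in $\delta$ and finite by \eqref{eq:S}. By the last part of the proof of Proposition~\ref{p:weak}, the pairs with $|\theta(x)-\theta(y)|\leq\delta/2$ contribute $\lesssim T(\delta)$. We show that $T(0^+)=0$.

For $\psi\in C^\infty(\T)$, the map $\xi\mapsto\int\psi(s)e^{is}\one_{e^{is}\cdot\xi>0}\,ds$ is an entropy, and its production is the $x$-marginal of $-\psi'(s)\sigma$. All these measures are carried by one countable union $J'$ of compact Lipschitz arcs. So \eqref{eq:kin} remains true if $\sigma$ is replaced by its restriction to $J'\times\T$, and we make this replacement.

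Given $\e>0$, choose a finite union $\Gamma$ of these arcs with $|\sigma|((B_4\setminus\Gamma)\times\T)\leq\e$. Whether a point at distance more than $2n\tau$ from $\Gamma$ is balanced depends only on the part of $\sigma$ outside $\Gamma\times\T$. Lemma~\ref{l:cancel}, and hence \eqref{eq:bstar}, applies to that part. The other points cover an area at most $C_\Gamma\tau=C_\Gamma a^2/\Lambda$. Thus \eqref{eq:rec} gives, for small $\delta$,
\[
T(\delta)\leq\tfrac18T(8\delta)+C\e+C_\Gamma\delta^2 .
\]
Letting $\delta\to0$ and then $\e\to0$ gives $T(0^+)=0$.
\end{proof}

In particular the second Lorentz index in Theorem~\ref{t:main}(i) is optimal. If the H\"older quotient belongs locally to $L^{3,q}$ for some $q<\infty$, then the limit above vanishes and $m$ has no entropy production.

\subsection{A remaining question}
The proof of Proposition~\ref{p:conv} uses the summation over scales contained in \eqref{eq:weak}. We do not know whether a pointwise inequality as in \eqref{eq:haj}, with some $g\in L^{3,\infty}$, already forces a solution of \eqref{eq:m} to have finite entropy production.

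\end{document}
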